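\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal decay characterization]{Optimal decay characterization of solutions to the dissipative quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how the decay character $r^*$ of an $L^2$ datum governs the decay of Leray--Hopf solutions to the dissipative quasi-geostrophic equation, for all $0<\al\le1$. For $-1<r<2$, the energy is comparable to $t^{-(1+r)/\al}$ if and only if $r^*=r$, and then all Sobolev norms obey matching upper and lower bounds. For $r^*\ge2$ the energy is $O(t^{-3/\al})$, and for each such $r^*$ every algebraic rate compatible with this bound occurs. We also prove that every Leray--Hopf solution is eventually smooth, including in the supercritical range.
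\end{abstract}

\maketitle

\section{Introduction}

Weak solutions to the dissipative quasi-geostrophic equation in $\R^2$,
\begin{equation}\label{qg}
\theta_t+u\cdot\nabla\theta+\La^{2\al}\theta=0,\qquad u=R^\perp\theta=\nabla^\perp\La^{-1}\theta,\qquad 0<\al\le1,
\end{equation}
where $\La=(-\Delta)^{1/2}$, lose energy according to
\begin{equation}\label{energy}
\|\theta(t)\|^2+2\int_{t_0}^t\|\La^\al\theta\|^2\,d\tau\le\|\theta(t_0)\|^2 .
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm. Low frequencies are damped least, which raises the question of how far the low frequencies of the datum $\theta_0$ determine the rate of decay.

For the Navier--Stokes equations in $\R^n$, M.E. Schonbek \cite{S} obtained algebraic decay by the Fourier Splitting method. Wiegner \cite{W} showed that the energy inherits the decay of the heat flow up to the rate $t^{-(n+2)/2}$, and Miyakawa and M.E. Schonbek \cite{MS} described when this rate is attained. Converse results are due to Skal\'ak \cite{Sk} and to Brandolese, Perusato and Zingano \cite{BPZ}. Bjorland and M.E. Schonbek \cite{BS} expressed the linear rate through the \emph{decay character} $r^*$ of the datum. Brandolese \cite{B16} relaxed its definition so that it characterizes two-sided linear decay.

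For \eqref{qg}, Niche and M.E. Schonbek \cite{NS} obtained
\begin{equation}\label{old}
\|\theta(t)\|^2\le C(1+t)^{-\frac1\al\min\{1+r^*,\,2-\al\}},
\end{equation}
with a matching lower bound when $r^*\le1-\al$. They also gave upper bounds in $\dot H^s$ when $\al>\frac12$ and $\theta_0\in H^s$. Ferreira, Niche and Planas \cite{FNP} applied the method to modified equations, and Zhao \cite{Z} estimated higher derivatives with the threshold of \eqref{old}. Finer information is known for localized data. \'O hAodha and Iwabuchi \cite{OI} studied the nonlinear correction for $\al\ge\frac12$. For $\al=1$ and data in $L^1\cap L^\infty$ with finite moments, Yamamoto \cite{Y1,Y2} obtained expansions in which the nonlinearity enters only at second order, because $\int u\theta\,dx=0$.

Our aim is to settle the relation between $r^*$ and the decay of $\theta$ for every $0<\al\le1$ and every Leray--Hopf solution, with no smallness, regularity or localization of $\theta_0\in L^2$. For $-1<r^*<2$ we prove, in Theorems \ref{thm-l2} and \ref{thm-hs}, that for all $s\ge0$ and large $t$
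\begin{equation}\label{new1}
C_1(1+t)^{-\frac1\al(1+r^*+s)}\le\|\theta(t)\|_{\dot H^s}^2\le C_2(1+t)^{-\frac1\al(1+r^*+s)} .
\end{equation}
Conversely, in this range the estimate for $s=0$ forces $\theta_0$ to have decay character $r^*$. For $r^*\ge2$ we obtain
\begin{equation}\label{new2}
\|\theta(t)\|_{\dot H^s}^2\le C(1+t)^{-\frac1\al(3+s)} .
\end{equation}
Thus $2-\al$ in \eqref{old} becomes $3$, one more than the analogue of Wiegner's exponent. This is optimal in a strong sense. By Theorem \ref{thm-pairs}, for \emph{any} $r,q\in[2,\infty]$ there is a smooth solution with $r^*=r$ and energy comparable to $(1+t)^{-(1+q)/\al}$, where $q=\infty$ means decay faster than every power.

We now describe the steps. In Section \ref{sec-reg} we show that every Leray--Hopf solution is eventually smooth. For $\al=\frac12$ regularization was proved by Caffarelli and Vasseur \cite{CV}. For $\al<\frac12$ eventual regularization was studied by Silvestre \cite{Si}, Dabkowski \cite{D}, Kiselev \cite{K} and Coti Zelati and Vicol \cite{CZV}. Those arguments rest on maximum principles, which are available for limits of smooth approximations. Ours needs only \eqref{energy}. It carries Kiselev's idea of a truncation that disappears in finite time from moduli of continuity over to Fourier weights.

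In Section \ref{sec-decay} we estimate the difference between $\theta$ and its linear part for arbitrary $L^2$ data, find its profile, and deduce \eqref{new1} and \eqref{new2}. The gain over Wiegner's exponent comes from the commutator structure of the nonlinearity, which Resnick \cite{R} and Marchand \cite{M} used to construct weak solutions. In Section \ref{sec-pairs} we build the solutions with prescribed decay. We use a fixed point of Lyapunov--Perron type and a dihedral symmetry, a device that Brandolese \cite{B04} employed to produce rapidly decaying Navier--Stokes flows.

\section{Decay character and eventual regularity of weak solutions}\label{sec-reg}

\subsection{Decay character}
The Fourier transform is unitary, $B(\la)=\{|\xi|\le\la\}$, and $\|\cdot\|_{B(\la)}$ is the norm of $L^2(B(\la))$. We write $f\simeq g$ if $f/g$ stays between two positive constants for small $\la$ or for large $t$. Throughout,
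\[
\rho=\rho(t)=(1+t)^{-\frac1{2\al}} .
\]

\begin{Definition}
A function $f\in L^2(\R^2)$ has \emph{decay character} $r^*(f)=r\in(-1,\infty)$ if $\|\wh f\|_{B(\la)}\simeq\la^{1+r}$. We set $r^*(f)=\infty$ if $\|\wh f\|_{B(\la)}=O(\la^\sigma)$ for all $\sigma$. Likewise, a solution has \emph{decay exponent} $q^*(\theta)=q\in(-1,\infty)$ if $\|\theta(t)\|\simeq\rho^{1+q}$, and $q^*(\theta)=\infty$ if $\|\theta(t)\|=O(\rho^\sigma)$ for all $\sigma$.
\end{Definition}

The first definition is that of \cite{B16}. A decay character in $(-1,\infty]$ in the sense of \cite{NS} is also one in this sense.

\subsection{Linear part}
Let $\Theta(t)=e^{-t\La^{2\al}}\theta_0$. We use the following known result.

\begin{Theorem}[\cite{NS,B16}]\label{thm-lin}
Let $\theta_0\in L^2(\R^2)$ and $\sigma>0$. Then $\|\Theta(t)\|=O(\rho^\sigma)$ if and only if $\|\wh\theta_0\|_{B(\la)}=O(\la^\sigma)$, and $\|\Theta(t)\|\simeq\rho^\sigma$ if and only if $r^*(\theta_0)=\sigma-1$.
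\end{Theorem}

\subsection{Weak solutions}

\begin{Definition}
A \emph{Leray--Hopf solution} is a real distributional solution $\theta\in C_w([0,\infty);L^2)\cap L^2(0,\infty;\dot H^\al)$ of \eqref{qg} such that \eqref{energy} holds for $t_0=0$ and for almost every $t_0>0$, and for all $t\ge t_0$. We call such $t_0$ \emph{admissible}.
\end{Definition}

\begin{Remark}
These solutions exist for every $\theta_0\in L^2$. Weak solutions go back to \cite{R}. To get \eqref{energy} for almost every $t_0$, it suffices that the vanishing viscosity approximations $\theta^\nu$, which are compact in $L^2_{loc}$, have uniformly small tails in $L^2((0,T)\times\R^2)$. Let $\beta(y)=\sqrt{1+y^2}-1$. The convexity inequality $\La^{2\al}\beta(f)\le\beta'(f)\La^{2\al}f$ (cf. \cite{CC}) and a cutoff give, for $R\ge1$,
\[
\int_{|x|>2R}\beta(\theta^\nu(t))\le\int_{|x|>R}\beta(\theta^\nu(0))+Ct(R^{-1}+R^{-2\al})\|\theta_0\|^2 .
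\]
The claim follows, since $y^2\le C_A\beta(y)+A^{-2\al}|y|^{2+2\al}$ for every $A>0$ and the energy bounds $\theta^\nu$ in $L^{2+2\al}_{t,x}$.
\end{Remark}

From here to the end of Section \ref{sec-decay}, $\theta$ is any Leray--Hopf solution. Constants may depend on $\al$ and on $\theta$ unless we say otherwise. As $u\theta\in L^\infty_tL^1_x$, we have
\begin{equation}\label{duhamel}
\wh\theta(\xi,t)=e^{-t|\xi|^{2\al}}\wh\theta_0(\xi)-\int_0^te^{-(t-\tau)|\xi|^{2\al}}N(\xi,\tau)\,d\tau,\qquad N=i\xi\cdot\wh{u\theta}.
\end{equation}
Symmetrizing the convolution under $\eta\mapsto\xi-\eta$ gives
\begin{equation}\label{symbol}
N(\xi)=\int b(\xi,\eta)\wh\theta(\eta)\wh\theta(\xi-\eta)\,d\eta,\qquad
b(\xi,\eta)=\frac{\xi\cdot\eta^\perp}{4\pi}\Big(\frac1{|\xi-\eta|}-\frac1{|\eta|}\Big).
\end{equation}
Since $|\xi\cdot\eta^\perp|\le|\xi|\min\{|\eta|,|\xi-\eta|\}$, we have $4\pi|b|\le|\xi|^2/\max\{|\eta|,|\xi-\eta|\}$. This maximum is at least a third of both $|\xi|+|\eta|$ and $|\xi|+|\xi-\eta|$. Set
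\[
H_\la(t)=\int\frac{|\wh\theta(\eta,t)|^2}{\la+|\eta|}\,d\eta,\qquad \la\ge0 .
\]
The Cauchy--Schwarz inequality gives $|N|\le|\xi|^2H_{|\xi|}$, and therefore
\begin{equation}\label{N}
|N(\xi,t)|\le|\xi|\,\|\theta(t)\|^2,\qquad |N(\xi,t)|\le|\xi|(|\xi|+\la)H_\la(t)\quad\text{for all }\la\ge0 .
\end{equation}

\subsection{Eventual regularity}

\begin{Theorem}\label{thm-reg}
Let $T_0=C_\al\|\theta_0\|^{\al/(1-\al)}$ if $\al<1$, with $C_\al$ a suitable constant depending only on $\al$, and let $T_0=0$ if $\al=1$. For $t>T_0$ the solution $\theta$ is smooth and satisfies the energy equality. Moreover, for every $s\ge0$,
\begin{equation}\label{smooth}
\|\La^s\theta(t)\|\le C_s\,t^{-\frac s{2\al}}\|\theta(t/2)\|,\qquad t>2T_0 .
\end{equation}
\end{Theorem}

The proof relies on a weighted form of \eqref{energy}. Let $K(t)>0$ be continuous on $[t_0,t_1]$ and let $L\ge0$. A \emph{weight} is a bounded, locally Lipschitz function $\mu(k,t)>0$ on $(0,\infty)\times[t_0,t_1]$ which does not depend on $k$ for $k\ge K(t)$ and satisfies
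\[
-2\mu\le k\,\partial_k\mu\le L\mu,\qquad 0\le\partial_t\mu^2\le k^{2\al}\mu^2 .
\]
We write $\bar k=\min\{k,K\}$, $\La_K=\min\{\La,K\}$, and
\[
X(t)=\|\mu(\La,t)\theta(t)\|^2,\qquad Y(t)=\|\mu(\La,t)\La^\al\theta(t)\|^2 .
\]

\begin{Lemma}\label{lem-weight}
If $t_0$ is admissible then, with $C_L$ depending only on $L$ and $\al$,
\[
X(t)+\int_{t_0}^tY\,d\tau\le X(t_0)+C_L\int_{t_0}^t\|\La_K^{2-\al}\theta\|\,X^{1/2}Y^{1/2}\,d\tau,\qquad t_0\le t\le t_1 .
\]
\end{Lemma}

\begin{proof}
Write $\mu^2=\phi(t)+c(k,t)$, where $\phi$ is the value of $\mu^2$ for large $k$. Multiply the energy inequality on $[\tau,t]$ by $\phi'(\tau)\ge0$, integrate in $\tau$, and add $\phi(t_0)$ times \eqref{energy}. This gives
\[
\phi(t)\|\theta(t)\|^2+2\int_{t_0}^t\phi\|\La^\al\theta\|^2\le\phi(t_0)\|\theta(t_0)\|^2+\int_{t_0}^t\phi'\|\theta\|^2 .
\]
The functions $c$ and $\partial_tc$ are bounded and vanish for large $k$. So \eqref{duhamel} and \eqref{N} justify the identity
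\[
\frac d{dt}\int c|\wh\theta|^2+2\int c|\xi|^{2\al}|\wh\theta|^2=\int\partial_tc\,|\wh\theta|^2-2\operatorname{Re}I,\qquad I=\int cN\overline{\wh\theta}\,d\xi .
\]
Adding, and using the bound on $\partial_t\mu^2$, we get $X(t)+\int Y\le X(t_0)+2\int|I|$.

By \eqref{symbol}, $I$ is an absolutely convergent integral over $\xi_1+\xi_2+\xi_3=0$. Let $k_j=|\xi_j|$ and $\mu_j=\mu(k_j,t)$. The quantity $\xi_2\cdot\xi_1^\perp$ is invariant under cyclic permutations. When we average over them, $\phi$ cancels and
\[
I=\frac1{12\pi}\iint S\,\wh\theta(\xi_1)\wh\theta(\xi_2)\wh\theta(\xi_3)\,d\xi_1d\xi_2,
\]
where
\[
S=(\xi_2\cdot\xi_1^\perp)\Big[(\mu_3^2-\mu_2^2)\Big(\frac1{k_2}-\frac1{k_1}\Big)+(\mu_1^2-\mu_2^2)\Big(\frac1{k_3}-\frac1{k_2}\Big)\Big].
\]
As $|S|$ is symmetric in the three indices, we may assume $k_1\le k_2\le k_3$. If $k_1\ge K$ then $S=0$, so let $k_1<K$. From $k_3-k_2\le k_1$ we get $\mu_2\le4\mu_3$ and $|\mu_3^2-\mu_2^2|\le C\mu_2^2k_1/k_2$. Also $\mu_1k_1^2\le\mu_2\bar k_2^2$, because $k^2\mu$ is nondecreasing. Hence
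\begin{align*}
|S|&\le C\big(k_1\mu_2^2+\mu_1^2k_1^2/k_2\big)\le C\mu_2\big(k_1\mu_3+\bar k_2\mu_1\big)\\
&\le Ck_1^{\al-1}\mu_2\cdot\big(\bar k_1^{2-\al}\mu_3+\mu_1\bar k_3^{2-\al}\big),
\end{align*}
where the last step uses $\al\le1$ and $k_1\le\bar k_2\le\bar k_3$. Any two of the $\xi_j$ can serve as variables of integration. The function $k_1^{\al-1}\mu_2\wh\theta(\xi_2)$ has $L^2$ norm $(\pi Y/\al)^{1/2}$ on $\{k_1\le k_2\}$. The last bracket times $\wh\theta(\xi_1)\wh\theta(\xi_3)$ has $L^2$ norm at most $2\|\La_K^{2-\al}\theta\|X^{1/2}$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reg}]
We first show that
\begin{equation}\label{crit}
\int_{T_0}^\infty\|\La^{2-\al}\theta\|^2\,d\tau<\infty .
\end{equation}
For $\al=1$ this is \eqref{energy}. Let $\al<1$, and consider weights $\mu=\bar k^{\,2-2\al}$, for which we may take $L=2$ and $\|\La_K^{2-\al}\theta\|^2\le Y$. With $\delta=(4C_2)^{-2}$ and $t_0$ admissible,
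\begin{equation}\label{small}
X(t_0)\le\delta\quad\Longrightarrow\quad X(t)+\frac12\int_{t_0}^tY\,d\tau\le\delta .
\end{equation}
Indeed, by Lemma \ref{lem-weight} this sum is at most $Z(t)=\delta+\int_{t_0}^t(C_2X^{1/2}-\frac12)_+Y\,d\tau$. The function $Z$ is continuous, and it is constant as long as $Z\le4\delta$. So $Z\equiv\delta$.

Define $T_0$ by $\delta(\al T_0/2)^{(2-2\al)/\al}=\|\theta_0\|^2$. Fix $T>T_0$ and let
\[
K(t)=\Big(\frac\al2(T-t)\Big)^{-\frac1{2\al}},\qquad 0\le t<T .
\]
Then $\partial_t\mu^2=(1-\al)K^{2\al}\mu^2\mathbf 1_{\{k>K\}}$, so $\mu$ is a weight on $[0,t_1]$ for each $t_1<T$. Also $X(0)\le K(0)^{4-4\al}\|\theta_0\|^2\le\delta$. By \eqref{small}, $X\le\delta$ on $[0,T)$. Since $K(t)\to\infty$ as $t\to T$, weak continuity yields $\|\La^{2-2\al}\theta(T)\|^2\le\delta$. Now take $T$ admissible and apply \eqref{small} with $t_0=T$ and $K$ constant. Letting $K\to\infty$ and then $T\downarrow T_0$ proves \eqref{crit}.

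Lemma \ref{lem-weight}, Young's and Gronwall's inequalities and \eqref{crit} now give, for every weight and every admissible $t_0>T_0$,
\begin{equation}\label{gronwall}
X(t)+\int_{t_0}^tY\,d\tau\le CX(t_0),
\end{equation}
where $C$ depends on the weight only through $L$. For $s>0$ choose
\[
\mu^2=\Big(1+\frac\al s(t-t_0)\bar k^{2\al}\Big)^{s/\al},
\]
with $K$ constant and $L=s$. Letting $K\to\infty$ gives $\|\La^s\theta(t)\|\le C_s(t-t_0)^{-s/(2\al)}\|\theta(t_0)\|$. So $\theta$ is locally bounded on $(T_0,\infty)$ in every $H^s$. It is therefore smooth there and satisfies the energy equality. In particular every $t_0>T_0$ is admissible, and $t_0=t/2$ gives \eqref{smooth}.
\end{proof}

Estimate \eqref{smooth} yields the following version of Fourier Splitting.

\begin{Lemma}\label{lem-split}
Let $f>0$ be continuous on $[0,\infty)$, with $f(t/2)\le Cf(t)$. If $\|\wh\theta(t)\|_{B(A\rho)}=O(f(t))$ for each fixed $A\ge1$, then $\|\theta(t)\|=O(f(t))$.
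\end{Lemma}

\begin{proof}
We have $\|\theta\|\le\|\wh\theta\|_{B(A\rho)}+(A\rho)^{-1}\|\La\theta\|$. For $A$ large, \eqref{smooth} shows that the locally bounded function $y=\|\theta\|/f$ satisfies $y(t)\le C+\frac12y(t/2)$ for large $t$. Hence $y$ is bounded.
\end{proof}

\section{Characterization of decay}\label{sec-decay}

\subsection{Decay of the nonlinear part}
Let $w=\theta-\Theta$. The next estimate does not require $\theta_0$ to have a decay character.

\begin{Theorem}\label{thm-diff}
For every $s\ge0$ and $t\ge4(T_0+1)$,
\[
\|\La^sw(t)\|\le C_s\,\rho^{3+s}J(\rho),\qquad\text{where}\quad J(\la)=1+\int\frac{|\wh\theta_0(\eta)|^2}{(\la+|\eta|)^{1+2\al}}\,d\eta .
\]
\end{Theorem}

\begin{proof}
For $0<\la\le1$ take the weight $\mu^2=(\la+\min\{k,1\})^{-1-2\al}$, for which $K=1$ and $L=0$. By \eqref{duhamel} and \eqref{N}, $|\wh\theta(\xi,t)|\le|\wh\theta_0(\xi)|+t|\xi|\|\theta_0\|^2$. As $|\xi|^{1-2\al}$ is integrable on $B(1)$, we get $X(t)\le CJ(\la)$ for $t\le T_0+1$. Then \eqref{gronwall} gives
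\begin{equation}\label{XJ}
\sup_{t\ge0}X(t)+\int_{T_0+1}^\infty Y\,d\tau\le CJ(\la),
\end{equation}
uniformly in $\la$. We have $H_\la\le4X$ and $H_\la\le4(\la^{2\al}X+Y)$, so
\begin{equation}\label{HJ}
\int_0^tH_\la\,d\tau\le C(1+t\la^{2\al})J(\la).
\end{equation}
Moreover, \eqref{XJ} with $\la=\rho$ gives $\|\wh\theta(t)\|_{B(A\rho)}^2\le C_A\rho^{1+2\al}J(\rho)$. As $J$ is nonincreasing, Lemma \ref{lem-split} applies and
\begin{equation}\label{prelim}
\|\theta(t)\|^2\le C\rho^{1+2\al}J(\rho).
\end{equation}

Split $w=w_1+w_2$ according to $\tau<t/2$ and $\tau>t/2$ in \eqref{duhamel}. By \eqref{N} and \eqref{HJ},
\[
|\wh w_1(\xi,t)|\le Ce^{-t|\xi|^{2\al}/2}|\xi|(|\xi|+\rho)J(\rho),
\]
which gives the stated bound for $w_1$. Next, Young's convolution inequality yields
\[
\|\La^{s+1}(u\theta)\|\le C\|\wh\theta\|_{L^1}\|\La^{s+1}\theta\|\le C\|\theta\|^{1/2}\|\La^2\theta\|^{1/2}\|\La^{s+1}\theta\| .
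\]
Integrating over $(t/2,t)$ and using \eqref{smooth}, we obtain
\begin{equation}\label{w2}
\|\La^sw_2(t)\|\le C\rho^{s+2-2\al}\|\theta(t/4)\|^2 .
\end{equation}
We conclude by \eqref{prelim}.
\end{proof}

If $\|\wh\theta_0\|_{B(\la)}=O(\la^\sigma)$ with $\sigma>0$, a sum over dyadic annuli gives
\begin{equation}\label{cases}
\rho^3J(\rho)\le C\begin{cases}\rho^{2\sigma+2-2\al},&\sigma<\frac12+\al,\\ \rho^3\log(e/\rho),&\sigma=\frac12+\al,\\ \rho^3,&\sigma>\frac12+\al .\end{cases}
\end{equation}
In the last case $J(0)<\infty$, and we can identify the leading term of $w$. This is the counterpart of the profile in \cite{MS}; compare the second order term in \cite{Y2}.

\begin{Theorem}\label{thm-profile}
If $J(0)<\infty$, then $\rho^{-2}\wh w(\rho\xi,t)\to-M(\xi)e^{-|\xi|^{2\al}}$ in $L^2$ as $t\to\infty$, where $M$ is the quadratic form
\begin{equation}\label{M}
M(\xi)=\frac1{4\pi}\int_0^\infty\!\!\int\frac{(\xi\cdot\eta^\perp)(\xi\cdot\eta)}{|\eta|^3}\,|\wh\theta(\eta,\tau)|^2\,d\eta\,d\tau .
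\end{equation}
\end{Theorem}

\begin{proof}
Letting $\la\to0$ in \eqref{HJ} shows that $H_0\in L^1(0,\infty)$. Fix $\tau$ with $H_0(\tau)<\infty$ and write \eqref{symbol} in terms of $|\eta|^{-1/2}\wh\theta\in L^2$. The kernel $\la^{-2}b(\la\xi,\eta)|\eta|^{1/2}|\la\xi-\eta|^{1/2}$ is bounded by $|\xi|^2$ and converges pointwise as $\la\to0$. By continuity of translations in $L^2$,
\begin{equation}\label{Nlim}
\la^{-2}N(\la\xi,\tau)\to\frac1{4\pi}\int\frac{(\xi\cdot\eta^\perp)(\xi\cdot\eta)}{|\eta|^3}|\wh\theta(\eta,\tau)|^2\,d\eta .
\end{equation}
The left side is bounded by $|\xi|^2H_0(\tau)$. For $t\ge1$, the exponential factor in $\wh w_1(\rho\xi,t)$ is at most $e^{-|\xi|^{2\al}/4}$. Dominated convergence gives the claim for $w_1$.

There are times $\tau\in[t/2,t]$ with $H_0(\tau)=o(1/t)$. By \eqref{smooth} and \eqref{prelim},
\[
\|\theta(t)\|^2\le\|\theta(\tau)\|^2\le H_0(\tau)^{1/2}\|\La^{1/2}\theta(\tau)\|=o(\rho^{1+2\al}).
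\]
Hence $\|w_2\|=o(\rho^3)$ by \eqref{w2}.
\end{proof}

\subsection{Decay of the $L^2$ norm}
Solving \eqref{duhamel} backwards from time $t+\la^{-2\al}$ and using \eqref{N}, we find
\begin{equation}\label{back}
\|\wh\theta(t)\|_{B(\la)}\le C\|\theta(t+\la^{-2\al})\|+C\la^2\int_t^{t+\la^{-2\al}}\|\theta\|^2\,d\tau .
\end{equation}

\begin{Theorem}\label{thm-l2}
Let $0<\al\le1$ and let $\theta$ be a Leray--Hopf solution with datum $\theta_0\in L^2(\R^2)$.
\begin{enumerate}
\item For $0<\sigma\le3$, $\|\theta(t)\|=O(\rho^\sigma)$ if and only if $\|\Theta(t)\|=O(\rho^\sigma)$.
\item For $-1<r<2$, $q^*(\theta)=r$ if and only if $r^*(\theta_0)=r$.
\item If $r^*(\theta_0)\ge2$, then $\|\theta(t)\|^2\le C(1+t)^{-3/\al}$. If $r^*(\theta_0)>2$, then
\[
\lim_{t\to\infty}t^{3/\al}\|\theta(t)\|^2=\int M(\xi)^2e^{-2|\xi|^{2\al}}d\xi .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorems \ref{thm-lin} and \ref{thm-diff} and by \eqref{cases}, for every $\sigma>0$
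\begin{equation}\label{gain}
\|\Theta\|=O(\rho^\sigma)\quad\Longrightarrow\quad\|w\|=O\big(\rho^{\min\{3,\,3\sigma/2\}}\big).
\end{equation}

(1) The ``if'' part follows from \eqref{gain}. Suppose $\|\theta\|=O(\rho^\sigma)$ and let $\sigma_0=\min\{\sigma,\al/2\}$. From \eqref{back} with $t=0$,
\[
\|\wh\theta_0\|_{B(\la)}\le C\la^{\sigma_0}+C\la^{2+2\sigma_0-2\al}=O(\la^{\sigma_0}),
\]
so $\|\Theta\|=O(\rho^{\sigma_0})$. Since $\Theta=\theta-w$, \eqref{gain} improves an exponent $\sigma_j$ for $\Theta$ to $\sigma_{j+1}=\min\{\sigma,3\sigma_j/2\}$. We reach $\sigma$ in finitely many steps.

(2) Let $\sigma=1+r<3$. Under either assumption, (1) and \eqref{gain} give $\|w\|=o(\rho^\sigma)$. So $\|\theta\|\simeq\rho^\sigma$ if and only if $\|\Theta\|\simeq\rho^\sigma$, and Theorem \ref{thm-lin} applies.

(3) The bound is (1) with $\sigma=3$. If $r^*>2$ then $\|\Theta\|=o(\rho^3)$, and the limit follows from Theorem \ref{thm-profile}.
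\end{proof}

\subsection{Decay of the $\dot H^s$ norm}

\begin{Theorem}\label{thm-hs}
If $q^*(\theta)=q\in(-1,\infty)$, then $\|\La^s\theta(t)\|\simeq\rho^{1+q+s}$ for all $s\ge0$. For large $t$, estimate \eqref{new1} holds if $-1<r^*(\theta_0)<2$, and \eqref{new2} holds if $r^*(\theta_0)\ge2$.
\end{Theorem}

\begin{proof}
All upper bounds follow from \eqref{smooth} and Theorem \ref{thm-l2}. Let $\sigma=1+q$ and take $\la=\eps\rho$ in \eqref{back}. For small fixed $\eps$ and large $t$,
\[
\|\wh\theta(t)\|_{B(\eps\rho)}\le C\eps^\sigma\rho^\sigma+C\rho^{2\sigma}\le\tfrac12\|\theta(t)\| .
\]
Hence $\|\La^s\theta(t)\|\ge\frac12(\eps\rho)^s\|\theta(t)\|$. With Theorem \ref{thm-l2}(2), this gives the lower bounds.
\end{proof}

\section{Solutions with prescribed decay}\label{sec-pairs}

We now show that from $r^*=2$ on, the decay character imposes no restriction on $q^*$ other than $q^*\ge2$.

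\begin{Theorem}\label{thm-pairs}
Let $0<\al\le1$ and $r,q\in[2,\infty]$. There is a Leray--Hopf solution, bounded in every $H^s$, with $r^*(\theta_0)=r$ and $q^*(\theta)=q$.
\end{Theorem}

For radial data $u\cdot\nabla\Theta=0$, so $\Theta$ solves \eqref{qg} and Theorem \ref{thm-lin} settles the case $r=q$. From now on $p=\min\{r,q\}<p'=\max\{r,q\}$. We will make the nonlinear term have exact order $p$ at $\xi=0$. Its contribution is then placed either in the large time behavior or in the datum. Fix
\begin{align*}
&\gamma=\tfrac85,\quad\ell=\tfrac{14}5,\quad m=2&&\text{if }p=2,\\
&\gamma=\tfrac p2,\quad\ell=p,\quad m>3\gamma\text{ an even integer}&&\text{if }p>2 .
\end{align*}
In both cases $\gamma>1$, $\gamma+1<\ell\le2\gamma$, $\ell<m+1$ and $\ell<p+1$.

\subsection{Symmetry}
Let $G$ be the group generated by the rotation of angle $2\pi/m$ and the reflection $x_2\mapsto-x_2$. It has order $2m$ and contains $-I$. We call $f$ \emph{$G$-odd} if $f\circ O=(\det O)f$ for all $O\in G$. The orthogonal projection onto such functions is $\Pi f=\frac1{2m}\sum_O(\det O)f\circ O$. The expression $\dv(f_1R^\perp f_2)$ is the Jacobian of $\La^{-1}f_2$ and $f_1$, so it is $G$-odd when $f_1,f_2$ are. We set $\langle x\rangle=(1+|x|^2)^{1/2}$ and $[f]_\nu=\sup_x\langle x\rangle^\nu|f(x)|$.

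\begin{Lemma}\label{lem-sym}
Let $\phi\in C_c^\infty(B(2))$, $|\beta|=d\in\{1,2\}$, $1<\nu<m+2-d$ and $0<\la\le1$. Then
\[
|\phi(D/\la)\Pi\partial^\beta F(x)|\le C\la^{\nu+d}\langle\la x\rangle^{-\nu}[F]_\nu,\qquad
\|\wh{\Pi\partial^\beta F}\|_{B(\la)}\le C\la^{\nu+d-1}[F]_\nu .
\]
The first constant is bounded by a multiple of a fixed $C^j$ norm of $\phi$.
\end{Lemma}

\begin{proof}
Let $\Phi$ be the kernel of $\phi(D)$ and $\Phi_x(y)=\Phi(\la x-y)$. The first quantity equals
\[
\la^d\Big|\int F(y/\la)\,\partial^\beta\Pi\Phi_x(y)\,dy\Big|\le\la^{\nu+d}[F]_\nu\int|y|^{-\nu}|\partial^\beta\Pi\Phi_x(y)|\,dy .
\]
The smooth function $\Pi\Phi_x$ vanishes on the $m$ mirror lines of $G$, hence to order $m$ at $0$. So $|\partial^\beta\Pi\Phi_x(y)|\le C|y|^{m-d}\langle\la x\rangle^{-\nu}$ for $|y|\le1$. For $|y|\ge1$ it is at most $C\sum_O\langle\la x-Oy\rangle^{-\nu-3}$. Both regions contribute $O(\langle\la x\rangle^{-\nu})$ to the integral. For the second bound, choose $\phi=1$ on $B(1)$ and take $L^2$ norms.
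\end{proof}

\subsection{Construction of the solution}
Let $\varphi\ge0$ be smooth, radial and supported in $\frac12\le|\xi|\le2$, with $\sum_{\la\in2^{\mathbb Z}}\varphi(\xi/\la)=1$ for $\xi\ne0$. Put $t_\la=\la^{-2\al}$ if both $r<q$ and $\la<1$, and $t_\la=0$ otherwise. For a vector field $F$ define
\[
\mathcal DF(t)=\sum_{\la\in2^{\mathbb Z}}\int_{t_\la}^tS_\la F(\tau)\,d\tau,\qquad S_\la=e^{-(t-\tau)\La^{2\al}}\varphi(D/\la)\dv .
\]
Let $\wh h=|\xi|^{p'}\sin(m\arg\xi)\sum_{\la<1}\varphi(\xi/\la)$, or $h=0$ if $p'=\infty$. Then $h$ is real and $G$-odd, and $r^*(h)=p'$. We write $\RR f=(f,R^\perp f)$ and $\omega=\rho^{\ell+1-\gamma}$. Since $\ell+1-\gamma>2$, the function $\omega$ is integrable. It also satisfies $\omega(|t-\tau|)\omega(\tau)\le\omega(t)$.

\begin{Lemma}\label{lem-fix}
Let $g$ be real and $G$-odd, with $[g]_\gamma<\infty$ and $\wh g$ supported in $\frac12\le|\xi|\le2$. Let $\Gamma=e^{-t\La^{2\al}}g$. For small $\eps>0$ the equation
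\begin{equation}\label{fix}
\theta=\eps\Gamma+\eps^2e^{-t\La^{2\al}}h-\mathcal D(\theta R^\perp\theta)
\end{equation}
has a $G$-odd solution $\theta=\eps\Gamma+\vartheta$ with
\begin{equation}\label{rem}
[\RR\Gamma(t)]_\gamma\le C\omega(t),\qquad[\RR\vartheta(t)]_\gamma\le C\eps^2\omega(t),\qquad[\RR\vartheta(t)]_\ell\le C .
\end{equation}
It is a Leray--Hopf solution of \eqref{qg}, bounded in every $H^s$.
\end{Lemma}

\begin{proof}
We absorb the loss of a derivative by an analytic norm with shrinking radius. Let $W_n(t)=n!\,(n+1)^{-2}\exp(n\int_0^t\omega)$. Let $\mathcal X$ be the Banach space of real $G$-odd $f\in C([0,\infty);L^2)$ with
\[
\|f\|_{\mathcal X}=\sup_{t,\beta}\frac{[\partial^\beta\RR f(t)]_\gamma}{W_{|\beta|}(t)\,\omega(t)}<\infty .
\]
Take $f_1,f_2$ in its unit ball and put $F=f_1R^\perp f_2$. By Leibniz' rule, $[\partial^\beta F]_{2\gamma}\le CW_n\omega^2$ for $|\beta|=n$, with $C$ independent of $n$.

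For $\tau$ between $t_\la$ and $t$, each $C^j$ norm of $e^{-(t-\tau)|\la\xi|^{2\al}}\varphi(\xi)$ is $O(e^{-c|t-\tau|\la^{2\al}})$. This holds also for $\tau>t$, because then $|t-\tau|\la^{2\al}\le1$. For $\la<1$, as $\dv F$ is $G$-odd, Lemma \ref{lem-sym} gives
\begin{equation}\label{low}
|\RR S_\la F(x)|\le Ce^{-c|t-\tau|\la^{2\al}}\la^{\ell+1}\langle\la x\rangle^{-\ell}[F]_\ell .
\end{equation}
For $\la\ge1$, $\nu\in\{\gamma,\ell\}$ and any vector field $E$, the rapid decay of the kernels gives
\begin{equation}\label{high}
[\RR S_\la E]_\nu\le Ce^{-c(t-\tau)}\min\{\la[E]_\nu,\ \la^{-1}[\Delta E]_\nu\}.
\end{equation}

Write $\mathcal D=\mathcal D_-+\mathcal D_+$ according to $\la<1$ and $\la\ge1$. Using $\langle\la x\rangle^{-\ell}\le\la^{-\gamma}\langle x\rangle^{-\gamma}$ and summing \eqref{low}, we get
\[
[\RR\mathcal D_-F(t)]_\gamma\le C\int_0^\infty\omega(|t-\tau|)\omega(\tau)^2d\tau\le C\omega(t).
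\]
The spectrum of $\mathcal D_-F$ lies in $B(1)$, so $n$ derivatives cost at most a factor $C_0^n\le CW_n$. For $\mathcal D_+$ apply \eqref{high} to $E=\partial^\beta F$, with the first bound for $\la\le n+1$ and the second for $\la>n+1$. Since $W_{n+2}\le C(n+1)^2W_n$ and $W_n'=n\omega W_n$,
\[
[\partial^\beta\RR\mathcal D_+F(t)]_\gamma\le C\omega(t)\int_0^t(n+1)W_n\omega\,d\tau\le C\omega(t)W_n(t).
\]
Thus $\|\mathcal DF\|_{\mathcal X}\le C$. Summing \eqref{low} and \eqref{high} with $\nu=\ell$ also gives $[\RR\mathcal DF(t)]_\ell\le C$.

The dyadic pieces of $\RR e^{-t\La^{2\al}}h$ are bounded by $Ce^{-ct\la^{2\al}}\la^{p'+2}\langle\la x\rangle^{-\ell}$, and $p'+2>\ell+1$. So $e^{-t\La^{2\al}}h$ obeys the same bounds as $\mathcal D_-F$. Finally $\Gamma\in\mathcal X$, because it has compact spectrum and $[\RR\Gamma]_\gamma\le Ce^{-ct}$. The contraction principle now gives a solution of \eqref{fix} satisfying \eqref{rem}. It is bounded in every $H^s$, as $\gamma>1$, and it satisfies \eqref{duhamel} with $\theta_0=\theta(0)$. It is therefore a smooth solution of \eqref{qg} with energy equality.
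\end{proof}

\subsection{Order of the nonlinear term at the origin}

\begin{Lemma}\label{lem-order}
One can choose $g$ and $\eps$ so that, for small $\la$ and all $\tau\ge0$,
\begin{equation}\label{order}
\|N(\tau)\|_{B(\la)}\le C\omega(\tau)\la^{1+p},\qquad\Big\|\int_0^\infty N(\tau)\,d\tau\Big\|_{B(\la)}\ge c\la^{1+p}.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Case 1: $p=2$.} Take a nonzero real $\wh g\in C_c^\infty$, odd in each variable and supported in $\{\frac12\le|\eta|\le2,\ |\eta_2|<|\eta_1|\}$. As $\gamma>\frac32$, we have $\|f\|_{\dot H^{-1/2}}\le C\|f\|_{L^{4/3}}\le C[f]_\gamma$. So $H_0\le C\omega^2$, and the upper bound follows from \eqref{N}. By \eqref{M} and \eqref{rem},
\[
M(1,1)=\frac{\eps^2}{8\pi}\int\frac{\eta_1^2-\eta_2^2}{|\eta|^{3+2\al}}|\wh g|^2\,d\eta+O(\eps^3)>0
\]
for small $\eps$. By \eqref{Nlim}, $\la^{-3}\|\int_0^\infty N\,d\tau\|_{B(\la)}\to\|M\|_{B(1)}>0$.

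\emph{Case 2: $p>2$.} Let $N_\Gamma$ be the Fourier transform of $\dv(\Gamma R^\perp\Gamma)$. Here $\ell=2\gamma$, so by \eqref{rem}
\[
[\theta R^\perp\theta-\eps^2\Gamma R^\perp\Gamma]_{3\gamma}=[\vartheta R^\perp\theta+\eps\Gamma R^\perp\vartheta]_{3\gamma}\le C\omega .
\]
Lemma \ref{lem-sym} gives $\|N-\eps^2N_\Gamma\|_{B(\la)}\le C\omega\la^{3\gamma}$. As $3\gamma>1+p$, it suffices to prove \eqref{order} for $N_\Gamma$.

Fix a unit vector $\eta_0$ on no mirror line of $G$. Take $0<\delta<\frac14$ such that the $2m$ points $O\eta_0$ are more than $3\delta$ apart. Let $\psi$ be a real radial Schwartz function with integral $1$ and spectrum in $B(\delta)$. Let $v$ be real, even, smooth away from $0$ and homogeneous of degree $-\gamma$; it will be chosen below. Put
\[
V=\psi*(v\mathbf 1_{\{|x|>1\}}),\qquad g_0=V(x)\cos(\eta_0\cdot x),\qquad g=m\Pi g_0 .
\]
Then $[V]_\gamma<\infty$, and $\la^{-\gamma}V(x/\la-y)\to v(x)$ as $\la\to0$, for $x\ne0$ and all $y$. The function $g$ satisfies the hypotheses of Lemma \ref{lem-fix}. As $g_0$ is even, $g$ is the sum of the $m$ functions $(\det O)g_0\circ O$, $O\in G/\{\pm I\}$. By the choice of $\delta$, two different summands do not interact at frequencies $|\xi|\le\delta$.

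To compute the interaction of $g_0$ with itself, write
\[
b(\xi,\eta)=\frac{(\xi\cdot\eta^\perp)\,\big(\xi\cdot(2\eta-\xi)\big)}{4\pi|\eta|\,|\xi-\eta|\,(|\eta|+|\xi-\eta|)}
\]
and set $\eta=\eta_0+\zeta$ in \eqref{symbol}. For $|\xi|\le\delta$ this interaction takes the form
\[
\sum_{i,j}\xi_i\xi_j\int b_{ij}(\zeta,\xi-\zeta,\tau)\wh V(\zeta)\wh V(\xi-\zeta)\,d\zeta .
\]
After a cutoff, the $b_{ij}(\cdot,\cdot,\tau)$ are smooth with fixed compact support, all their $C^j$ norms are $O(e^{-c\tau})$, and
\[
\sum_{i,j}\xi_i\xi_jb_{ij}(0,0,\tau)=\frac{e^{-2\tau}}{8\pi}(\xi\cdot\eta_0^\perp)(\xi\cdot\eta_0).
\]
Hence on $B(\delta)$, $N_\Gamma$ is the Fourier transform of $-m\sum\Pi\partial_i\partial_jF_{ij}$, where
\[
F_{ij}(x,\tau)=\iint\mathcal K_{ij}(y,y',\tau)V(x-y)V(x-y')\,dy\,dy' .
\]
The kernels $\mathcal K_{ij}$ have Schwartz seminorms $O(e^{-c\tau})$ and integrals $2\pi b_{ij}(0,0,\tau)$. Thus $[F_{ij}(\tau)]_p\le Ce^{-c\tau}$, and Lemma \ref{lem-sym} with $d=2$ gives the upper bound.

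For the lower bound we test against $\Phi(\la x)$, where $\Phi=\psi^2\operatorname{Im}z^m$ and $z=x_1+ix_2$. The function $\Phi$ is $G$-odd, has spectrum in $B(1)$, and $|x|^{-p}\nabla^2\Phi$ is integrable. Let $\mathcal P=(\eta_0\cdot\nabla)(\eta_0^\perp\cdot\nabla)$. Integrating by parts, rescaling and using dominated convergence, we find
\begin{equation}\label{test}
\la^{-p}\int_0^\infty\!\!\int\dv(\Gamma R^\perp\Gamma)\,\Phi(\la x)\,dx\,d\tau\longrightarrow c_1\int_{\R^2}v^2\,\mathcal P\Phi=c_1\int_{|x|=1}v^2\,\mathcal P\Psi ,
\end{equation}
where $c_1\ne0$ and
\[
\Psi(x)=\int_0^\infty a^{-1-p}\Phi(ax)\,da=c_2|x|^p\sin(m\arg x),\qquad c_2>0 .
\]
Now $\mathcal P=c_3\partial_z^2+\bar c_3\partial_{\bar z}^2$ with $|c_3|=1$, and $|x|^pe^{im\arg x}=z^m(z\bar z)^{(p-m)/2}$. So the coefficient of $e^{i(m+2)\arg x}$ in $\mathcal P\Psi$ is a nonzero multiple of $(p-m)(p-m-2)\ne0$. Thus the even function $\mathcal P\Psi$ has a strict sign on some open double cone. Choose $v\not\equiv0$ supported in that cone. Then the limit in \eqref{test} is not zero. Since $\|\Phi(\la\,\cdot)\|=\la^{-1}\|\Phi\|$, the lower bound follows from Plancherel's identity and the Cauchy--Schwarz inequality.
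\end{proof}

\subsection{Decay of the solution}

\begin{proof}[Proof of Theorem \ref{thm-pairs}]
Take $\theta$ from Lemmas \ref{lem-fix} and \ref{lem-order}. Let $\kappa_\la(\xi,\tau)$ be uniformly bounded on $B(\la)\times(0,\infty)$, with $\sup_{B(\la)}|\kappa_\la(\cdot,\tau)-1|\to0$ as $\la\to0$ for each $\tau$. By \eqref{order} and dominated convergence,
\begin{equation}\label{kappa}
\Big\|\int_0^\infty\kappa_\la N\,d\tau\Big\|_{B(\la)}\simeq\la^{1+p}.
\end{equation}
Note also that $\wh g$ vanishes near $0$ and that $\|\wh h\|_{B(\la)}=o(\la^{1+p})$.

\emph{Case 1: $q=p<r$.} All $t_\la$ vanish, so $\theta_0=\eps g+\eps^2h$ and $r^*(\theta_0)=r$. For small $\xi$,
\[
e^{t|\xi|^{2\al}}\wh\theta(\xi,t)=\eps^2\wh h(\xi)-\int_0^te^{\tau|\xi|^{2\al}}N(\xi,\tau)\,d\tau .
\]
Fix $A\ge1$ and apply \eqref{kappa} with $\la=A\rho(t)$ and $\kappa_\la=e^{\tau|\xi|^{2\al}}\mathbf 1_{\{\tau<t\}}$. We get $\|\wh\theta(t)\|_{B(A\rho)}\simeq\rho^{1+q}$. This is a lower bound for $\|\theta(t)\|$, and Lemma \ref{lem-split} gives the matching upper bound.

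\emph{Case 2: $r=p<q$.} By \eqref{fix}, for small $\xi$,
\[
\wh\theta_0=\eps^2\wh h+\int_0^\infty\kappa N\,d\tau,\qquad\kappa(\xi,\tau)=e^{\tau|\xi|^{2\al}}\sum_\la\varphi(\xi/\la)\mathbf 1_{\{\tau<t_\la\}} .
\]
Here $0\le\kappa\le e^4$ and $\kappa\to1$ as $\xi\to0$. So \eqref{kappa} gives $r^*(\theta_0)=r$.

Suppose that $\|\theta\|=O(\rho^\sigma)$ for some $\sigma\ge2$. By \eqref{rem} this holds for $\sigma=2$. If $\xi\in B(A\rho)$ and $t$ is large, every $\la$ with $\varphi(\xi/\la)\ne0$ satisfies $t_\la\ge c_At$, where $c_A=(2A)^{-2\al}$. By \eqref{fix} and \eqref{N},
\begin{equation}\label{last}
\|\wh\theta(t)-\eps^2e^{-t|\xi|^{2\al}}\wh h\|_{B(A\rho)}\le C_A\rho^2\int_{c_At}^\infty\|\theta\|^2d\tau\le C_A\rho^{2\sigma}.
\end{equation}
Lemma \ref{lem-split} then improves $\sigma$ to $\min\{2\sigma,1+q\}$. If $q=\infty$, iteration gives $q^*(\theta)=\infty$. Otherwise we reach $\sigma=1+q$, and \eqref{last} with $A=1$ gives $\|\theta(t)\|\ge c\rho^{1+q}$ for large $t$.
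\end{proof}

Theorems \ref{thm-l2} and \ref{thm-pairs} together give the complete list of possibilities.

\begin{Theorem}
For every $0<\al\le1$, the set of pairs $(r^*(\theta_0),q^*(\theta))\in(-1,\infty]^2$ realized by Leray--Hopf solutions of \eqref{qg} is exactly
\[
\{(r,r):-1<r<2\}\ \cup\ [2,\infty]\times[2,\infty].
\]
\end{Theorem}

\end{document}
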